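\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=3.2cm]{geometry}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\newtheorem{corA}[thmA]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\inn}{in}
\DeclareMathOperator{\rk}{rk}
\newcommand\C{\mathbb C}
\newcommand\G{\mathbb G}
\newcommand\N{\mathbb N}
\newcommand\R{\mathbb R}
\newcommand\T{\mathbb T}
\newcommand\Z{\mathbb Z}
\newcommand\cB{\mathcal B}
\newcommand\cV{\mathcal V}
\newcommand\fm{\mathfrak m}
\newcommand\bj{\mathbf j}

\title[Tropical curves and quiver matroids]{Tropical curves and quiver matroids\\[10pt]
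\normalsize Every tropical curve is the variety of a tropical ideal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every tropical curve in $\R^n$, for $n\geq2$, is the variety of a tropical ideal, with its given weights. This answers the realizability question of Draisma and Rinc\'on in dimension one. It also produces tropical ideals whose varieties are irreducible and are not tropicalizations over any field. The ideal can be viewed as a quiver matroid in the sense of Jarra, Lorscheid and Vital. Its arrows come from semilinear maps, which turn into matroid morphisms after tropicalization, and its variety is read off from its initial matroids.
\end{abstract}

\maketitle
{\small\tableofcontents}

\section*{Introduction}

In this text, we study the realizability problem of tropical scheme theory. Three topics are involved.

\subsection*{Tropical ideals}
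Building on the work \cite{GG16} of Giansiracusa and Giansiracusa, Maclagan and Rinc\'on proposed tropical ideals as the equations of tropical schemes. They proved that the variety of a tropical ideal is a finite polyhedral complex (\cite{MR18}) whose top-dimensional part is balanced with respect to intrinsic weights (\cite{MR22}). The converse problem is \cite[Question 1.1]{DR21}: determine the balanced complexes that occur in this way.

The known results on this question are obstructions for Bergman fans. The main theorem of Draisma and Rinc\'on in \cite{DR21} excludes the Bergman fan of $V_8\oplus U_{2,3}$, where $V_8$ is the V\'amos matroid. It leads them to expect that tropical ideals are rigid in the manner of algebraic varieties. Anderson relates the question to symmetric powers of matroids (\cite{And24}; see also \cite{JT26}), and Nakajima shows that $V_8$ has no symmetric square (\cite{Nak26}). On the other hand, many tropical ideals do not come from classical ideals. There are examples supported on lines (\cite{MR18}), on points (\cite{AR22}) and on hypersurfaces (\cite{FGGM}). Their varieties are nevertheless tropicalizations of classical varieties.

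\subsection*{Tropical curves}
Already for curves, classical realizability is delicate. Tropical curves of genus zero lift to algebraic curves, and so do large classes of curves that are not superabundant (\cite{NS06}, \cite{Spe14}, \cite{CFPU16}). In general, a lift imposes conditions on the edge lengths that do not follow from balancing (\cite[Ex.~5.12]{Mik05}, \cite{Spe14}, \cite{Kat12}).

\subsection*{Quiver matroids}
Jarra, Lorscheid and Vital introduce in \cite{JLV24} morphisms of matroids with coefficients, and quiver matroids as diagrams of such morphisms. They push these diagrams forward along maps of coefficients, and they analyse them through their initial matroids with respect to nice gradings. A tropical ideal is a quiver matroid over the tropical hyperfield whose arrows are multiplications by monomials. Every point of $\R^n$ defines a nice grading for it.

\subsection*{Outline of the results}
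We show that none of the obstructions to lifting a curve persists for tropical ideals. The text contains:
\begin{itemize}
\item the classification of the varieties of tropical ideals in dimension at most one (Theorem~\ref{thmA});
\item an irreducible variety of a tropical ideal that is not a tropicalization (Corollary~\ref{corB});
\item a construction of tropical ideals from semilinear algebra (Theorem~\ref{thmC});
\item an extension to products and unions (Theorem~\ref{thmD}).
\end{itemize}

\subsection*{Varieties of dimension one}
All polyhedral complexes in this text are finite, have rational slopes and carry positive integer weights on their maximal cells. We identify complexes that have a common refinement.

\begin{thmA}[curves]\label{thmA}
Let $n\geq2$. A weighted polyhedral complex of dimension at most one in $\R^n$ is the variety of a tropical ideal if, and only if, it is balanced.
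\end{thmA}

There is no assumption on the genus, the valencies, the weights or the edge lengths. We call a tropical curve \emph{irreducible} if it is not the sum of two nonempty tropical curves. To our knowledge, the following is the first example of its kind.

\begin{corA}\label{corB}
There is a tropical ideal whose variety is an irreducible curve in $\R^3$ that is not, as a weighted complex, the tropicalization of a subscheme of $\G_m^3$ over any valued field.
\end{corA}

\subsection*{Twisted modules}
The coordinate ring of a subscheme of $\G_m^n$ is a vector space on which $\Z^n$ acts linearly. We allow the action to be semilinear. A \emph{twisted module} is a vector space $H$ over a valued field with such an action, together with a finitely generated module $U\subseteq H$ over the valuation ring, subject to a growth condition (Definition~\ref{df: twisted}). For each $w\in\R^n$, it has an \emph{initial space} $\overline H_w$ over the residue field. This space is spanned by subspaces $\overline U_{w,a}$, one for each $a\in\Z^n$.

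\begin{thmA}[twisted modules]\label{thmC}
For every twisted module $(H,U)$, there is a tropical ideal $I$ with
\[
V(I)\ =\ \{w\in\R^n\mid \overline H_w\neq0\}.
\]
The weight of a maximal cell $\tau$ is $\dim\sum_{a\in\tau^\perp}\overline U_{w,a}$, where $w$ is a general point of $\tau$ and $\tau^\perp$ is the lattice of all $a\in\Z^n$ that are constant on $\tau$.
\end{thmA}

Twisted modules have direct sums and tensor products, which leads to varieties of every dimension. In a union of weighted complexes, we add the weights on common maximal cells.

\begin{thmA}[products and unions]\label{thmD}
Let $X$ be obtained by finitely many products and unions from tropical curves in spaces of dimension at least two and from tropicalizations of closed subschemes $Y\subsetneq\G_m^n$ over the field $\C\{t\}$ of Section~\ref{sec: series}. Then $X$ is the variety of a tropical ideal.
\end{thmA}

\subsubsection*{Geometric idea of the proof}
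Given a tropical curve, we glue projective lines along annuli to a Mumford curve with the prescribed skeleton. Every $a\in\Z^n$ defines a divisor $D_a$ of degree zero, supported at the punctures. A classical lift requires all $D_a$ to be principal, and this is the source of the obstructions.

We work instead with sections of a generic line bundle. Its twist by $D_a$ is again generic, and thus conjugate to it under an automorphism of the ground field. So multiplication by a monomial survives as a semilinear map. The automorphism preserves the valuation, and therefore disappears under the push-forward to the tropical hyperfield. The result is a quiver matroid in which every single matroid is realizable, although the diagram need not be. The proofs below use explicit series and no rigid geometry.

\subsubsection*{Related constructions}
Twisting a line bundle by divisors at marked points is how Krichever and Mumford obtain commuting difference operators (\cite{Kri78}, \cite{Mum78}). We record sections by their expansions in local trivializations, as in \cite{SW85}. The set in Theorem~\ref{thmC} is an analogue of the invariant that Brookes and Groves attach to modules over crossed products (\cite{BG00}). Semilinear maps appear in matroid theory in the Frobenius flocks of \cite{BDP18}. The use of independent generic coefficients for different monomials is close in spirit to the Macaulay ideal of \cite{FGGM}.

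\subsection*{Remark on higher dimensions}
We do not classify the varieties of tropical ideals in dimension two or more. There Theorem~\ref{thmD} is only a sufficient condition. We also make no attempt to minimize the Hilbert functions of our ideals.

\section{Background}

\subsection{Series}\label{sec: series}
Let $\kappa$ be a field and $A$ a $\kappa$-vector space. We write $A\{t\}$ for the space of formal sums $s=\sum_{\gamma\in\R}s_\gamma t^\gamma$ with $s_\gamma\in A$ that have only finitely many nonzero terms below any given bound on $\gamma$. It is complete with respect to the least exponent $\val(s)$. Linear maps extend to these spaces coefficientwise.

In particular, $K=\kappa\{t\}$ is a valued field with value group $\R$. We denote its valuation ring by $R$ and its maximal ideal by $\fm$, so that $R/\fm=\kappa$. Every torsion-free $R$-module is flat. An automorphism of $\kappa$ extends to an automorphism of $K$ that fixes all $t^\gamma$ and preserves $\val$.

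\subsection{Quiver matroids}
We identify the tropical hyperfield $\T$ with $\R\cup\{\infty\}$, using the minimum convention. Let $F$ be a field or $\T$. An $F$-matroid $M$ on a finite set $E$ is determined by its set of vectors $\cV_M\subseteq F^E$; see \cite{BB19}. For a field, $\cV_M$ is an arbitrary linear subspace. A $\T$-matroid is a valuated matroid. The vectors of a restriction $M|E'$ are the vectors of $M$ with support in $E'$.

Following \cite{JLV24}, a \emph{morphism} $\Phi:N\to M$ is a matrix with at most one nonzero entry in each row and column such that $\Phi\cdot\cV_N\subseteq\cV_M$. For a quiver $Q$, a \emph{$(Q,F)$-matroid} consists of an $F$-matroid for each vertex and a morphism for each arrow. We need the following case of \cite[Prop.~A]{JLV24}.

\begin{prop}[functoriality]\label{prop: functoriality}
If $\Phi:N\to M$ is a morphism of $K$-matroids, then $\val_*\Phi:\val_*N\to\val_*M$ is a morphism of $\T$-matroids.
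\end{prop}

If $\kappa$ is infinite, then we have the standard description
\begin{equation}\label{eq: vectors}
\cV_{\val_*N}\ =\ \val(\cV_N).
\end{equation}
Indeed, the vectors of a valuated matroid are the coordinatewise minima of its circuits, and $\val(x+\lambda y)=\min(\val x,\val y)$ for given $x,y\in K^E$ and all but finitely many $\lambda\in\kappa$.

\subsection{Tropical ideals}
A \emph{tropical polynomial} is a map $P:\Z^n\to\T$ that equals $\infty$ outside a finite set. A \emph{tropical ideal} is a set $I$ of tropical polynomials that is stable under the translations of $\Z^n$ and whose elements with support in any given finite set $E$ are the vectors of a $\T$-matroid on $E$. This is the version for Laurent polynomials. Restricting to supports in $\N^n$ gives a tropical ideal in the sense of \cite{MR18} and \cite{DR21} with the same weighted variety in $\R^n$.

For $w\in\R^n$ and $P\neq\infty$, let $\inn_w(P)$ be the set of all $a$ that minimize $P(a)+a\cdot w$. The \emph{initial matroid} $\min_w(I)$ is the finitary matroid on $\Z^n$ whose dependent sets are those that contain $\inn_w(P)$ for some $P\in I$ with $P\neq\infty$. It is the matroid of the initial ideal from \cite{MR18}. The \emph{variety} of $I$ is
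\[
V(I)\ =\ \{w\in\R^n\mid \min\nolimits_w(I)\text{ has no loop}\}.
\]
The \emph{weight} of a maximal cell $\tau$ of $V(I)$ is the rank of the set $\tau^\perp$ in $\min_w(I)$, for general $w\in\tau$. In other words, it is the degree of the zero-dimensional tropical ideal obtained by restricting the initial ideal to $\tau^\perp$; see \cite{MR22} and \cite[Section 2]{DR21}.

\begin{thm}[\cite{MR18}, \cite{MR22}]\label{thm: MR}
The variety of a tropical ideal is the support of a finite polyhedral complex with rational slopes. Its top-dimensional part is balanced.
\end{thm}

\subsection{Tropical curves}\label{sec: curves}
A \emph{tropical curve} $\Gamma\subseteq\R^n$ is a balanced weighted polyhedral complex of pure dimension one. After a subdivision, every edge is a segment or a ray. We replace each edge of weight $m$ by $m$ parallel copies of weight one.

A \emph{flag} $h$ is such a copy together with one of its vertices $v_h\in\R^n$. It has a primitive direction $u_h\in\Z^n$ and a length $\ell_h\in(0,\infty]$, so that it consists of the points $v_h+\delta u_h$ with $0\leq\delta\leq\ell_h$. If $h$ is bounded, then $\bar h$ denotes the opposite flag, which starts at $v_h+\ell_hu_h$ and has direction $-u_h$. We write $n_v$ for the number of flags at a vertex $v$. The balancing condition reads
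\begin{equation}\label{eq: balancing}
\sum_{h\text{ at }v}u_h\ =\ 0.
\end{equation}

\section{Tropical ideals from twisted modules}

\subsection{Tropical ideals as quiver matroids}
Let $E_k=\{a\in\Z^n\mid\|a\|_\infty\leq k\}$. Let $Q$ be the quiver with vertex set $\N$ and with one arrow $k\to k+1$ for each $b\in E_1$. We attach to this arrow the matrix $\Phi_{k,b}$ of the injection $E_k\to E_{k+1}$, $a\mapsto a+b$.

For $w\in\R^n$, the function $a\mapsto a\cdot w$ changes by a constant along each arrow. It is thus a real-valued nice grading, and $\min_w(I)$ is the valuated counterpart of the initial quiver matroids of \cite[Section 7]{JLV24}.

\begin{lemma}\label{lemma: dictionary}
Let $\big((M_k),(\Phi_{k,b})\big)$ be a $(Q,\T)$-matroid such that $M_{k+1}|E_k=M_k$ for all $k$. Then $I=\bigcup_k\cV_{M_k}$ is a tropical ideal.
\end{lemma}

\begin{proof}
The elements of $I$ with support in $E\subseteq E_k$ are the vectors of $M_k|E$. Since all $\Phi_{k,b}$ are morphisms, $I$ is stable under translations.
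\end{proof}

Assume that $\Z^n$ acts on $\kappa$, and hence on $K$, by automorphisms $\sigma_b$. An action on a $K$-vector space $H$, which we also denote by $\sigma$, is \emph{semilinear} if it is additive and $\sigma_b(cs)=\sigma_b(c)\sigma_b(s)$ for $c\in K$ and $s\in H$.

\begin{prop}\label{prop: semilinear}
Let $\kappa$ be infinite, let $\Z^n$ act semilinearly on $H$, and let $s_a=\sigma_a(s_0)$ for some $s_0\in H$. Then
\[\textstyle
I\ =\ \big\{(\val c_a)_{a\in\Z^n}\ \big|\ \sum c_as_a=0\text{ is a finite linear relation}\big\}
\]
is a tropical ideal.
\end{prop}

\begin{proof}
Let $N_k$ be the $K$-matroid on $E_k$ whose vectors are the relations among the $s_a$ with $a\in E_k$. If $\sum c_as_a=0$, then $\sum\sigma_b(c_a)s_{a+b}=0$. Thus
\[
\Phi_{k,b}:\ (\sigma_b)_*N_k\ \longrightarrow\ N_{k+1}
\]
is a morphism of $K$-matroids. Its source depends on $b$. But $\val\circ\,\sigma_b=\val$, so the push-forward of the source is $M_k=\val_*N_k$ for every $b$. By Proposition~\ref{prop: functoriality}, the $M_k$ form a $(Q,\T)$-matroid. The claim follows from \eqref{eq: vectors} and Lemma~\ref{lemma: dictionary}.
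\end{proof}

\subsection{Twisted modules}

\begin{df}\label{df: twisted}
Let $\kappa$ be a field extension of $\C$ on which $\Z^n$ acts by $\C$-linear automorphisms. A \emph{twisted module} $(H,U)$ is a $K$-vector space $H$ with a semilinear action of $\Z^n$, together with a finitely generated $R$-submodule $U$ whose translates $U_a=\sigma_a(U)$ satisfy
\begin{equation}\label{eq: growth}
\dim_K\sum_{a\in E_k}KU_a\ =\ o(k^n)\qquad\text{as }k\to\infty.
\end{equation}
For $w\in\R^n$, we define
\[
H_w\ =\ \sum_{a\in\Z^n}t^{-a\cdot w}U_a\qquad\text{and}\qquad\overline H_w\ =\ H_w/\fm H_w,
\]
and we denote the image of $t^{-a\cdot w}U_a$ in $\overline H_w$ by $\overline U_{w,a}$.
\end{df}

The operator $t^{-b\cdot w}\sigma_b$ preserves $H_w$ and maps $\overline U_{w,a}$ onto $\overline U_{w,a+b}$. Thus either all $\overline U_{w,a}$ are nonzero or $\overline H_w=0$.

\begin{rem}[Base change]\label{rem: base change}
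Let $\kappa'$ be an extension of $\kappa$ with a compatible action. We write $K'=\kappa'\{t\}$, with valuation ring $R'$ and maximal ideal $\fm'=\fm R'$. Then $H'=K'\otimes_KH$ and $U'=R'\otimes_RU$ form a twisted module. Since $R'$ is flat over $R$, we have $H'_w=R'\otimes_RH_w$. Therefore $\overline{H'}_w=\kappa'\otimes_\kappa\overline H_w$ and $\overline{U'}_{w,a}=\kappa'\otimes_\kappa\overline U_{w,a}$.
\end{rem}

\subsection{The initial matroids of a generic section}

\begin{proof}[Proof of Theorem~\ref{thmC}]
Let $e_1,\dotsc,e_r$ generate $U$. We adjoin independent variables $\xi_{a,i}$ to $\kappa$, for $a\in\Z^n$ and $1\leq i\leq r$, and extend the action by $\sigma_b(\xi_{a,i})=\xi_{a+b,i}$. Let $\kappa'$ be the resulting field. In the notation of Remark~\ref{rem: base change}, the vectors
\[
s_a\ =\ \sum_{i=1}^r\xi_{a,i}\otimes\sigma_a(e_i)\ \in\ H'
\]
satisfy $s_a=\sigma_a(s_0)$. Let $I$ be the tropical ideal from Proposition~\ref{prop: semilinear}. We fix $w\in\R^n$ and write $\tilde s_a=t^{-a\cdot w}s_a$. Note that $t^{-b\cdot w}\sigma_b$ maps $\tilde s_a$ to $\tilde s_{a+b}$.

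\medskip\noindent\textbf{Step 1:} \emph{the $\tilde s_a$ generate $H'_w$ over $R'$.}
By \eqref{eq: growth}, there is a nontrivial linear relation among the $\tilde s_a$. We divide it by a coefficient of least valuation and translate the index of this coefficient to $0$. This shows that $\tilde s_0$ lies in $W=\sum_{a\neq0}R'\tilde s_a$.

Let $\theta_i$ be the automorphism of $\kappa'$ over $\kappa$ that sends $\xi_{0,i}$ to $\xi_{0,i}+1$ and fixes the other variables. It acts on $H'$ through the first tensor factor. It fixes $\tilde s_a$ for $a\neq0$, so it preserves $W$. Hence
\[
e_i\ =\ \theta_i(\tilde s_0)-\tilde s_0\ \in\ W.
\]
Applying $t^{-b\cdot w}\sigma_b$, we find $t^{-b\cdot w}U_b\subseteq\sum_aR'\tilde s_a$ for every $b$.

\medskip\noindent\textbf{Step 2:} \emph{$\min_w(I)$ is the matroid of the classes $\bar s_a\in\overline{H'}_w$ of the $\tilde s_a$.}
An element $P\neq\infty$ of $I$ comes from a relation $\sum c_a\tilde s_a=0$ with $\val(c_a)=P(a)+a\cdot w$. We rescale it so that the least valuation is $0$. Its reduction is then a relation among the $\bar s_a$ with support $\inn_w(P)$.

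Conversely, let $\sum\bar c_a\bar s_a=0$ be a nontrivial relation with $\bar c_a\in\kappa'$. By Step~1, we have $\sum\bar c_a\tilde s_a=\sum d_a\tilde s_a$ for some $d_a\in\fm'$. The relation $\sum(\bar c_a-d_a)\tilde s_a=0$ defines an element $P\in I$ with $\inn_w(P)=\{a\mid\bar c_a\neq0\}$.

\medskip\noindent\textbf{Step 3:} \emph{the variety and its weights.}
We have $\bar s_a=\sum_i\xi_{a,i}\otimes\bar e_{a,i}$, where the $\bar e_{a,i}$ span $\overline U_{w,a}$. Thus $a$ is a loop if, and only if, $\overline U_{w,a}=0$. This proves the formula for $V(I)$.

Let $w$ be a general point of a maximal cell $\tau$. Since $I$ contains an element $P\neq\infty$, we have $\dim\tau<n$, so $\tau^\perp$ is infinite. We compare the span $S$ of the $\bar s_a$ for $a\in\tau^\perp$ with the space $\kappa'\otimes\sum_{a\in\tau^\perp}\overline U_{w,a}$ that contains it. If these $\bar s_a$ are linearly independent, then both spaces have infinite dimension. Otherwise, we repeat Step~1 in $\overline{H'}_w$, using only translations by $\tau^\perp$. It shows that $S$ contains $\overline U_{w,a}$ for all $a\in\tau^\perp$, so the two spaces agree. By Step~2, the weight of $\tau$ is $\dim S$.
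\end{proof}

\section{Sewing along a tropical curve}

We fix a tropical curve $\Gamma\subseteq\R^n$ with $n\geq2$ and use the notation of Section~\ref{sec: curves}.

\subsection{The spaces at the vertices}
Choose distinct complex numbers $z_h$, one for each flag. Let $\kappa$ be the field generated over $\C$ by independent variables $\lambda_{h,i}$, for all flags $h$ and all $i\geq0$. We collect them in the power series $\lambda_h(y)=\sum_i\lambda_{h,i}y^i$.

For a vertex $v$, let $A_v$ be the ring of rational functions $s\in\kappa(z)$ that are regular on the projective line outside the points $z_h$ with $h$ at $v$. For such a flag, we define linear forms $c_{h,j}:A_v\to\kappa$ by the expansion
\[
\lambda_h(y)\cdot s(z_h+y)\ =\ \sum_{j\in\Z}c_{h,j}(s)\,y^j.
\]
For a tuple of integers $\bj=(j_h)_{h\text{ at }v}$, we write $|\bj|=\sum j_h$ and
\[
A_v(\bj)\ =\ \{s\in A_v\mid c_{h,j}(s)=0\text{ whenever }j<j_h\}.
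\]
This space consists of the functions $p(z)\prod(z-z_h)^{j_h}$ where $p$ is a polynomial of degree at most $-|\bj|$. Its dimension is $1-|\bj|$ if $|\bj|\leq1$. Inequalities, minima and maxima of tuples are taken componentwise.

\begin{lemma}\label{lemma: vertex}
\begin{enumerate}
\item If $\bj'\leq\bj$ and $|\bj|\leq1$, then the forms $c_{h,j}$ with $j'_h\leq j<j_h$ are linearly independent on $A_v(\bj')$.
\item If $|\max(\bj,\bj')|\leq1$, then $A_v(\bj)+A_v(\bj')=A_v(\min(\bj,\bj'))$.
\end{enumerate}
\end{lemma}

\begin{proof}
Both claims follow from the dimension formula. In (1), the common kernel of the forms is $A_v(\bj)$. In (2), the intersection of the two spaces is $A_v(\max(\bj,\bj'))$.
\end{proof}

Next we define the action. For $b\in\Z^n$, let
\[
\chi_{v,b}\ =\ \prod_{h\text{ at }v}(z-z_h)^{b\cdot u_h}.
\]
This function has degree zero by \eqref{eq: balancing}, so it is a unit of $A_v$. We have $\chi_{v,b}(z_h+y)=y^{b\cdot u_h}\mu_{h,b}(y)$ for units $\mu_{h,b}\in\C[[y]]^\times$, and $\mu_{h,b+b'}=\mu_{h,b}\mu_{h,b'}$. The rule
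\[
\sigma_b(\lambda_h)\ =\ \mu_{h,b}\cdot\lambda_h,
\]
read coefficientwise, is an invertible triangular substitution of the variables $\lambda_{h,i}$. It defines an action of $\Z^n$ on $\kappa$. For $s\in A_v$, let $\sigma_b(s)$ be the product of $\chi_{v,b}$ with the function obtained by applying $\sigma_b$ to the coefficients of $s$. This is a semilinear action on $A_v$. Comparing expansions at $z_h$, we obtain
\begin{equation}\label{eq: shift}
c_{h,\,j+b\cdot u_h}(\sigma_bs)\ =\ \sigma_b\big(c_{h,j}(s)\big).
\end{equation}

\subsection{Gluing along the edges}
For $s=(s_v)\in\bigoplus_vA_v\{t\}$, we write $c_{h,j}(s)\in K$ for $c_{h,j}(s_{v_h})$. Let $H$ be the $K$-subspace defined by the \emph{gluing equations}
\begin{equation}\label{eq: gluing}
c_{\bar h,-j}(s)\ =\ t^{j\ell_h}\,c_{h,j}(s)\qquad\text{for all bounded $h$ and all }j\in\Z.
\end{equation}
The equations for $(h,j)$ and $(\bar h,-j)$ are equivalent. We let $\Z^n$ act by
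\[
(\sigma_bs)_v\ =\ t^{b\cdot v}\,\sigma_b(s_v).
\]
This action preserves $H$. Indeed, let $s\in H$ and $j'=j+b\cdot u_h$. Since $v_{\bar h}=v_h+\ell_hu_h$, the equations \eqref{eq: shift} and \eqref{eq: gluing} give
\[
c_{\bar h,-j'}(\sigma_bs)\ =\ t^{b\cdot v_{\bar h}+j\ell_h}\,\sigma_b\big(c_{h,j}(s)\big)\ =\ t^{j'\ell_h}\,c_{h,j'}(\sigma_bs).
\]

\subsection{The lattice of a tropical function}
A \emph{tropical function} is a minimum $f:\R^n\to\R$ of finitely many affine functions with slopes in $\Z^n$. Its restriction $f_h(\delta)=f(v_h+\delta u_h)$ to a flag is concave and has integer slopes. Let $\alpha_h(f)$ be the first and $\omega_h(f)$ the last of these slopes. Then $\omega_h(f)\leq\alpha_h(f)$, and $\alpha_{\bar h}(f)=-\omega_h(f)$ for bounded $h$. We write $\alpha_v(f)$ for the tuple $(\alpha_h(f))_{h\text{ at }v}$. Concavity and \eqref{eq: balancing} imply $|\alpha_v(f)|\leq0$. We put
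\[
\gamma_f(h,j)\ =\ \sup_\delta\,\big(f_h(\delta)-j\delta\big)\ \in\ \R\cup\{\infty\},
\]
where $\delta$ runs through the flag. Note that $\gamma_f(h,j)\geq f(v_h)$, with equality exactly for $j\geq\alpha_h(f)$.

\begin{df}
The \emph{lattice} of $f$ is the $R$-module
\[
L(f)\ =\ \{s\in H\mid\val c_{h,j}(s)\geq\gamma_f(h,j)\text{ for all }h\text{ and }j\}.
\]
\end{df}

If $g\geq f$, then $L(g)\subseteq L(f)$. For $c\in\R$ and $b\in\Z^n$, viewed as a linear function, it follows from \eqref{eq: shift} that
\begin{equation}\label{eq: translate}
L(f+b+c)\ =\ t^c\,\sigma_b\big(L(f)\big).
\end{equation}

For $s\in L(f)$, let $\bar c^{\,f}_{h,j}(s)\in\kappa$ be the coefficient of $t^{\gamma_f(h,j)}$ in $c_{h,j}(s)$, whenever $\gamma_f(h,j)$ is finite. For bounded $h$, we have $\gamma_f(\bar h,-j)=\gamma_f(h,j)+j\ell_h$, and hence $\bar c^{\,f}_{\bar h,-j}=\bar c^{\,f}_{h,j}$. In what follows, we therefore count $(h,j)$ and $(\bar h,-j)$ as the same \emph{pair}.

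A pair is \emph{tangent} to $f$ if $\omega_h(f)\leq j\leq\alpha_h(f)$. Equivalently, the supremum $\gamma_f(h,j)$ is attained at an interior point of the edge. A tangent pair is \emph{inner} if it is not of the form $(h,\alpha_h(f))$. Explicitly, the set $J(f)$ of inner pairs is given by
\[
\omega_h(f)<j<\alpha_h(f)\ \text{ for bounded }h,\qquad\omega_h(f)\leq j<\alpha_h(f)\ \text{ for rays}.
\]

An element of $A_v$ is determined by its expansion at any one flag. So $\val(s_v)\geq f(v)$ for $s\in L(f)$, and the coefficient $\bar s_v$ of $t^{f(v)}$ in $s_v$ lies in $A_v(\alpha_v(f))$. The $\bar s_v$ and the $\bar c^{\,f}_{h,j}(s)$ define the \emph{reduction map}
\[
\rho_f:\ L(f)\ \longrightarrow\ \bigoplus_vA_v\big(\alpha_v(f)\big)\ \oplus\ \kappa^{J(f)}.
\]

\begin{df}
A tropical function $f$ is \emph{ample} if $\omega_h(f)<\alpha_h(f)$ for every bounded flag $h$ and $|\alpha_v(f)|\leq-n_v$ for every vertex $v$.
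\end{df}

The sum of an ample function and an arbitrary tropical function is ample.

\begin{prop}\label{prop: reduction}
Let $f$ be ample. Then $L(f)$ is a free $R$-module of finite rank, and $\rho_f$ is surjective with kernel $\fm L(f)$.
\end{prop}

\begin{proof}
We omit $f$ from $\alpha$, $\omega$ and $\gamma$. Choose linear projections $\pi_v:A_v\to A_v(\alpha_v)$. By Lemma~\ref{lemma: vertex}(1), the map $\pi_v$ and the forms $c_{h,j}$ with $j<\alpha_h$ give an isomorphism
\[
A_v\ \simeq\ A_v(\alpha_v)\ \oplus\bigoplus_{h\text{ at }v,\ j<\alpha_h}\kappa.
\]
Thus an element $s_v\in A_v\{t\}$ is the same as an element $\pi_v(s_v)\in K\otimes A_v(\alpha_v)$ together with \emph{polar coefficients} $c_{h,j}(s_v)\in K$ for $j<\alpha_h$ whose valuations tend to infinity. Its valuation is the least valuation of these data.

We claim that the map
\[
\Psi:\ L(f)\ \longrightarrow\ \bigoplus_vt^{f(v)}R\otimes A_v(\alpha_v)\ \oplus\bigoplus_{(h,j)\in J(f)}t^{\gamma(h,j)}R
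\]
given by the $\pi_v(s_v)$ and the inner coefficients $c_{h,j}(s)$ is bijective. The reduction of $\Psi$ modulo $\fm$ is induced by $\rho_f$, so the claim implies the proposition.

Let $\cB$ be the complete $R$-module of all $(s_v)\in\bigoplus_v A_v\{t\}$ with $\val(s_v)\geq f(v)$. Fix an element of the target of $\Psi$. Its preimages are the $s\in\cB$ such that:
\begin{enumerate}
\item[(a)] the $\pi_v(s_v)$ and the inner coefficients have the prescribed values, where the two coefficients of a bounded inner pair are related by \eqref{eq: gluing};
\item[(b)] $c_{h,j}(s)=0$ for rays $h$ and $j<\omega_h$;
\item[(c)] $c_{h,j}(s)=t^{-j\ell_h}c_{\bar h,-j}(s)$ for bounded $h$ and $j\leq\omega_h$.
\end{enumerate}
These conditions are clearly necessary. They imply all gluing equations, because the equation for $j\geq\alpha_h$ is condition (c) for $(\bar h,-j)$. They also imply the inequalities that define $L(f)$. For $j\geq\alpha_h$, the inequality holds on all of $\cB$. In case (c), the right hand side has valuation at least
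\begin{equation}\label{eq: estimate}
f(v_{\bar h})-j\ell_h\ =\ \gamma(h,j)
\end{equation}
for every $s\in\cB$. In cases (a) and (b), the inequality is part of the condition.

Since $\omega_h<\alpha_h$ for bounded $h$, every polar coefficient is specified by exactly one of (a), (b) and (c). Let $s^0\in\cB$ have the data prescribed in (a) and no other nonzero data. For $s\in\cB$, let $Ts$ be the element whose polar coefficients of type (c) are the right hand sides of (c), and whose other data vanish. It is well-defined because \eqref{eq: estimate} tends to infinity as $j\to-\infty$. Conditions (a)--(c) say that $s=s^0+Ts$.

For $j\leq\omega_h$, we have $\gamma(h,j)\geq\gamma(h,\omega_h)>f(v_h)$. So $T\cB\subseteq t^\epsilon\cB$ for some $\epsilon>0$, and the equation has the unique solution $s=\sum_{k\geq0}T^ks^0$ in $\cB$.
\end{proof}

\begin{cor}\label{cor: tangent}
Let $f$ be ample.
\begin{enumerate}
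\item The forms $\bar c^{\,f}_{h,j}$ of the pairs tangent to $f$ are linearly independent on $L(f)/\fm L(f)$.
\item We have $\rk L(f)=\#\{\text{vertices}\}-\#\{\text{bounded edges}\}-\sum_{\text{rays }h}\omega_h(f)$, where parallel copies are counted separately.
\end{enumerate}
\end{cor}

\begin{proof}
The forms of the inner pairs are coordinates of $\rho_f$. The remaining forms are $s\mapsto c_{h,\alpha_h}(\bar s_v)$. At each vertex $v$, they are independent on $A_v(\alpha_v)$ by Lemma~\ref{lemma: vertex}(1), since $|\alpha_v|+n_v\leq0$. This proves (1). For (2), we add the dimensions $1-|\alpha_v|$ and the numbers of inner pairs. The latter are $\alpha_h+\alpha_{\bar h}-1$ for a bounded edge and $\alpha_h-\omega_h$ for a ray.
\end{proof}

\subsection{Sums of lattices}

\begin{lemma}\label{lemma: sum}
Let $f$ be ample, and let $\mathcal G$ be a set of ample functions $g\geq f$ with the following properties.
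\begin{enumerate}
\item For every vertex $v$, the spaces $A_v(\alpha_v(g))$ for $g\in\mathcal G$ with $g(v)=f(v)$ span $A_v(\alpha_v(f))$.
\item For every $(h,j)\in J(f)$, there is a $g\in\mathcal G$ with $\gamma_g(h,j)=\gamma_f(h,j)$.
\end{enumerate}
Then $L(f)=\sum_{g\in\mathcal G}L(g)$.
\end{lemma}

\begin{proof}
By Proposition~\ref{prop: reduction} and Nakayama's lemma, it suffices to show that $\rho_f$ is surjective on $\sum L(g)$. Let $g\in\mathcal G$ and $(h,j)\in J(f)$. There are two possibilities.
\begin{itemize}
\item If $\gamma_g(h,j)>\gamma_f(h,j)$, then $\bar c^{\,f}_{h,j}$ vanishes on $L(g)$.
\item If $\gamma_g(h,j)=\gamma_f(h,j)$, then $\bar c^{\,f}_{h,j}=\bar c^{\,g}_{h,j}$ on $L(g)$. Moreover, an interior point at which $f_h(\delta)-j\delta$ is maximal also maximizes $g_h(\delta)-j\delta$. So $(h,j)$ is tangent to $g$.
\end{itemize}
By Corollary~\ref{cor: tangent}(1), the projection of $\rho_f(L(g))$ to $\kappa^{J(f)}$ is the coordinate subspace of the pairs of the second kind. By (2), these subspaces span $\kappa^{J(f)}$.

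In view of (1), it remains to show that the image contains every $\eta\in A_v(\alpha_v(g))$ whenever $g(v)=f(v)$. Choose $s\in L(g)$ such that $\rho_g(s)$ has component $\eta$ at $v$ and no other nonzero component. Then $\rho_f(s)$ has component $\eta$ at $v$ and vanishes at the other vertices. A pair tangent to $g$ with $\bar c^{\,g}_{h,j}(s)\neq0$ has the form $(h,\alpha_h(g))$ with $h$ at $v$. It is not inner for $f$, because $g\geq f$ and $g(v)=f(v)$ imply $\alpha_h(g)\geq\alpha_h(f)$. So the inner coordinates of $\rho_f(s)$ vanish, and $\rho_f(s)=\eta$.
\end{proof}

\section{The variety and its weights}

\subsection{The twisted module of a curve}
Let $B\subseteq\Z^n$ be a finite set that contains the standard basis and, for every flag $h$, a basis of the lattice $\{a\in\Z^n\mid a\cdot u_h=0\}$. For $p\in\R^n$, we define the tropical function
\[
\phi_p(x)\ =\ -\sum_{b\in B}|b\cdot(x-p)|\ \leq\ -\|x-p\|_1.
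\]
Let $f_0$ be the sum of the $\phi_p$, where $p$ runs through the vertices of $\Gamma$ and the midpoints of its bounded edges. Because of the midpoints, $f_0$ is not affine on any bounded edge. The summand $\phi_v$ gives
\begin{equation}\label{eq: degree}
|\alpha_v(f_0)|\ \leq\ -\sum_{b\in B}\ \sum_{h\text{ at }v}|b\cdot u_h|\ \leq\ -n_v.
\end{equation}
Thus $f_0$ is ample. We put $U=L(f_0)$, so that $U_a=L(f_0+a)$ by \eqref{eq: translate}.

For $a\in E_k$, the module $U_a$ is contained in $L(f_0-k\|x\|_1)$. This lattice has rank $O(k)$ by Corollary~\ref{cor: tangent}(2). Since $n\geq2$, the pair $(H,U)$ is a twisted module.

\begin{prop}\label{prop: containment}
Let $\psi$ be a finite sum of functions $\phi_p$ and of an affine function with integer slope. Assume that $\phi_v$ occurs in the sum for every vertex $v$. Then $L(f_0+\psi)\subseteq t^{\psi(w)}H_w$ for every $w\in\R^n$.
\end{prop}

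\begin{proof}
Let $f=f_0+\psi$. Up to an affine function with integer slope, $\psi=-\sum_i|b_i\cdot x-r_i|$ with $b_i\in B$ and $r_i\in\R$. For $p\in\R^n$, the set
\[
Z(p)\ =\ \{a\in\R^n\mid\psi(x)\leq\psi(p)+a\cdot(x-p)\text{ for all }x\}
\]
is the zonotope $a_p+\sum[-b_i,b_i]$, where $a_p\in\Z^n$ and the sum runs over all $i$ with $b_i\cdot p=r_i$. The one-sided derivative of $\psi$ at $p$ in a direction $u$ is $\min_{a\in Z(p)}a\cdot u$. For a lattice point $a\in Z(p)$, let
\[
g_{p,a}(x)\ =\ f_0(x)+\psi(p)+a\cdot(x-p).
\]
This function is ample, satisfies $g_{p,a}\geq f$, and agrees with $f$ at $p$. Since $\psi(p)-a\cdot p\geq\psi(w)-a\cdot w$, we have
\[
L(g_{p,a})\ =\ t^{\psi(p)-a\cdot p}\,U_a\ \subseteq\ t^{\psi(w)}H_w.
\]
So it suffices to verify the two conditions of Lemma~\ref{lemma: sum} for the set of all $g_{p,a}$.

\medskip\noindent\textbf{Condition (1).}
Let $v$ be a vertex. Consider the lattice points $a=a_v+\sum\pm b_i$ of $Z(v)$ and the tuples
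\[
\bj(a)\ =\ \alpha_v(g_{v,a})\ =\ \alpha_v(f_0)+(a\cdot u_h)_h.
\]
These points include all vertices of $Z(v)$, so the minimum of the $\bj(a)$ is $\alpha_v(f)$. If $a$ and $a'$ differ in the sign of one term $b$, then \eqref{eq: balancing} and \eqref{eq: degree} yield
\[
\big|\max\big(\bj(a),\bj(a')\big)\big|\ =\ |\alpha_v(f_0)|+\sum_{h\text{ at }v}|b\cdot u_h|\ \leq\ 0.
\]
We list the points so that each point $a$ after the first differs in one sign from an earlier point $a'$. If $\bj$ is the minimum of the tuples that precede $\bj(a)$, then $\bj\leq\bj(a')$, and so $|\max(\bj,\bj(a))|\leq0$. By induction, Lemma~\ref{lemma: vertex}(2) shows that the $A_v(\bj(a))$ span $A_v(\alpha_v(f))$.

\medskip\noindent\textbf{Condition (2).}
Let $(h,j)\in J(f)$, and let $p$ be an interior point of the edge at which $\gamma_f(h,j)$ is attained. Then $j$ lies between the two one-sided slopes of $f_h$ at $p$. Hence $j=j_0+j_1$ for integers $j_0$ and $j_1$ that lie between the one-sided slopes of $(f_0)_h$ and $\psi_h$, respectively. In particular, $j_1=a\cdot u_h$ for some real point $a=a_p+\sum\epsilon_ib_i$ of $Z(p)$, with $\epsilon_i\in[-1,1]$.

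Since $\phi_{v_h}$ occurs in $\psi$, the $b_i$ in this sum include a basis of the lattice orthogonal to $u_h$. Since $u_h$ is primitive, the hyperplane $\{a\cdot u_h=j_1\}$ contains a lattice point. Thus we can change the coefficients $\epsilon_i$ of this basis within $[-1,1]$ so that $a$ becomes a lattice point, still with $a\cdot u_h=j_1$.

Now $j$ lies between the one-sided slopes of $(g_{p,a})_h$ at $p$. So $\gamma_{g_{p,a}}(h,j)$ is attained at $p$, where $g_{p,a}$ agrees with $f$. Therefore it equals $\gamma_f(h,j)$.
\end{proof}

\subsection{The initial spaces}
We call a point $w\in\Gamma$ \emph{regular} if it is not a vertex and if the restriction of $f_0$ to $\Gamma$ is affine near $w$. All but finitely many points of $\Gamma$ are regular.

\begin{prop}\label{prop: initial}
\begin{enumerate}
\item If $w\notin\Gamma$, then $\overline H_w=0$.
\item Let $w$ be a regular point on an edge with primitive direction $u$ and weight $m$. Then $\overline H_w\simeq\bigoplus_{j\in\Z}\kappa^m$, in such a way that $\overline U_{w,a}$ is the summand with index $a\cdot u$.
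\end{enumerate}
\end{prop}

\begin{proof}
From $\sum_v\phi_v$, we subtract an affine function with integer slope that bounds it from above and agrees with it at $w$. Then we add $\phi_w$. The resulting function $\psi$ satisfies $\psi(w)=0$ and $\psi(x)\leq-\|x-w\|_1$. For $a\in\Z^n$, let $g_a=f_0+a\cdot(x-w)$, so that $L(g_a)=t^{-a\cdot w}U_a$.

Let $s\in H_w$. Choose $k\geq1$ such that $s\in\sum_{a\in E_{k-1}}L(g_a)$, and let $f=f_0+k\psi$. For $a\in E_{k-1}$, we have $g_a(w)=f(w)$ and $g_a(x)>f(x)$ for all $x\neq w$. In particular, $s\in L(f)$. By Proposition~\ref{prop: containment}, $L(f)\subseteq H_w$. So Proposition~\ref{prop: reduction} gives the implication
\begin{equation}\label{eq: implication}
\rho_f(s)=0\quad\Longrightarrow\quad s\in\fm H_w.
\end{equation}
In both cases of the proposition, $w$ is not a vertex. Thus $g_a(v)>f(v)$ for all $v$, and the vertex components of $\rho_f(s)$ vanish. If $(h,j)\in J(f)$ and $\gamma_f(h,j)$ is attained at a point other than $w$, then $\gamma_{g_a}(h,j)>\gamma_f(h,j)$, so the component $\bar c^{\,f}_{h,j}(s)$ vanishes as well. If $w\notin\Gamma$, then this covers all components, and (1) follows from \eqref{eq: implication}.

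In case (2), let $h_1,\dotsc,h_m$ be the flags with direction $u$ of the $m$ copies of the edge; for a ray, we take $u$ to point to infinity. Write $w=v_{h_1}+\delta u$, and let $j_0$ be the slope of $(f_0)_{h_1}$ at $w$. For every $a\in\Z^n$, we have
\[
\gamma_{g_a}(h_i,j)\ \geq\ f_0(w)-j\delta,
\]
with equality exactly for $j=j_0+a\cdot u$. For $s\in H_w$, let $\varepsilon_{i,j}(s)$ be the coefficient of $t^{f_0(w)-j\delta}$ in $c_{h_i,j}(s)$. These forms define a linear map
\[
\varepsilon:\ \overline H_w\ \longrightarrow\ \bigoplus_{j\in\Z}\kappa^m.
\]
It sends $\overline U_{w,a}$ into the summand with index $j=j_0+a\cdot u$. The pairs $(h_i,j)$ for this $j$ are tangent to $g_a$. So the image is the whole summand, by Corollary~\ref{cor: tangent}(1). Since $u$ is primitive, $\varepsilon$ is surjective.

Finally, let $\varepsilon(s)=0$ and choose $f$ as above. The only components of $\rho_f(s)$ that can be nonzero belong to pairs $(h_i,j)$ for which $\gamma_f(h_i,j)$ is attained at $w$. Such a component equals $\varepsilon_{i,j}(s)=0$. By \eqref{eq: implication}, $\varepsilon$ is injective. Shifting the index by $j_0$ gives (2).
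\end{proof}

\begin{thm}\label{thm: curves}
The tropical ideal that Theorem~\ref{thmC} attaches to $(H,U)$ has variety $\Gamma$, with the given weights.
\end{thm}

\begin{proof}
By Proposition~\ref{prop: initial}, $V(I)$ is contained in $\Gamma$ and contains all regular points. Since $V(I)$ is closed, it equals $\Gamma$ as a set. At a regular point of an edge $\tau$ of weight $m$, all $\overline U_{w,a}$ with $a\in\tau^\perp$ are equal to the same space of dimension $m$. So the weight of $\tau$ in $V(I)$ is $m$.
\end{proof}

\subsection{Products and unions}

\begin{proof}[Proof of Theorem~\ref{thmD}]
Consider the class of weighted complexes that Theorem~\ref{thmC} attaches to twisted modules. It contains all tropical curves, by Theorem~\ref{thm: curves}.

Let $Y\subsetneq\G_m^n$ be defined by an ideal $\mathfrak a\neq0$ over $K=\C\{t\}$. Take $H=K[x^{\pm1}]/\mathfrak a$ and $U=R\cdot1$, and let $\sigma_b$ be the multiplication by $x^b$, with the trivial action on $K$. The dimension in \eqref{eq: growth} is $O(k^{n-1})$. The initial space is $\C[x^{\pm1}]/\inn_w(\mathfrak a)$, and $\overline U_{w,a}$ is spanned by $x^a$. So we obtain the tropicalization of $Y$ with its usual weights (\cite[Thm.~3.2.3 and Lemma 3.4.7]{MS15}).

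Next consider twisted modules $(H^1,U^1)$ and $(H^2,U^2)$ with residue fields $\kappa_1$ and $\kappa_2$. The ring $\kappa_1\otimes_\C\kappa_2$ is a domain, and we pass to its fraction field as in Remark~\ref{rem: base change}. For a union, we let $\Z^n$ act diagonally on this field and form $H=H^1\oplus H^2$ and $U=U^1\oplus U^2$. Then
\[
\overline H_w\ =\ \overline{H^1}_w\oplus\overline{H^2}_w,
\]
and likewise for the $\overline U_{w,a}$. So we obtain the union, and the weights add.

For a product, we let $\Z^{n_1}\times\Z^{n_2}$ act factorwise and form $H=H^1\otimes_KH^2$ and $U=U^1\otimes_RU^2$. Condition \eqref{eq: growth} holds because the dimensions multiply. By flatness, $H_{(w_1,w_2)}=H^1_{w_1}\otimes_RH^2_{w_2}$. Hence
\[
\overline H_{(w_1,w_2)}\ =\ \overline{H^1}_{w_1}\otimes_\kappa\overline{H^2}_{w_2},
\]
and likewise for the $\overline U_{w,a}$. So we obtain the product, and the weights multiply.
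\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmA}]
The balancing condition is necessary by Theorem~\ref{thm: MR}. Conversely, a balanced complex of dimension at most one is the union of a tropical curve, which may be empty, and finitely many weighted points. The points form the tropicalization of a finite subscheme of $\G_m^n$ over $\C\{t\}$. So Theorem~\ref{thmD} applies.
\end{proof}

\subsection{A variety that is not a tropicalization}
Corollary~\ref{corB} follows from Theorem~\ref{thmA} and the next example, which is due to Mikhalkin (\cite[Ex.~5.12]{Mik05}). We include an argument that works over every field.

\begin{ex}[A spatial cubic of genus one]
Let $\Gamma_0\subseteq\R^2\times\{0\}$ be a smooth tropical plane cubic. On each of its three rays of direction $(-1,-1,0)$, choose an interior point $p_i$ in such a way that $p_1>p_2>p_3$ in both of the first two coordinates. Replace the part of the ray beyond $p_i$ by two rays with directions $(-1,-1,-1)$ and $(0,0,1)$. The result is a connected trivalent tropical curve $\Gamma$ whose weights are all one. At each vertex, any two of the three edges are linearly independent. So every balanced weighting is constant, and $\Gamma$ is irreducible.

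Suppose that $\Gamma$ is the tropicalization of a subscheme $Y\subseteq\G_m^3$, with coordinates $x,y,z$. We may assume that the ground field is algebraically closed with value group $\R$. Since $\Gamma$ is irreducible, we may also assume that $Y$ is an integral curve. The push-forward of $\Gamma$ to $\R^2$ is $\Gamma_0$, with weights one. By the projection formula for weights (\cite{ST08}, \cite{BPR16}), $(x,y)$ maps $Y$ birationally to a plane cubic $C$ with tropicalization $\Gamma_0$. The projective cubic $C$ is smooth, because its Newton subdivision is a unimodular triangulation.

The rays of $\Gamma$ show that $z$ has only simple poles on $C$, and that they lie on the line at infinity. Hence $z$ is a linear combination of $1$, $x$ and $y$. Let $c_1$ and $c_2$ be the valuations of the coefficients of $x$ and $y$. Far out on the ray $p_i+\R_{\geq0}(-1,-1,-1)$, the constant term is irrelevant. So each $p_i$ lies on the tropical line of $\min(0,\,c_1+w_1,\,c_2+w_2)$ in $\R^2$.

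The three points have distinct values of $w_1$, of $w_2$ and of $w_1-w_2$. Thus this line has three rays, and each ray contains one of the points. But a point on the horizontal ray and a point on the vertical ray are never strictly ordered in the same way in both coordinates. This contradicts the choice of the $p_i$.
\end{ex}

{\small
\begin{thebibliography}{CFPU16}

\bibitem[And24]{And24} N.~Anderson. Matroid products in tropical geometry. \emph{Res. Math. Sci.} 11 (2024), 38.

\bibitem[AR22]{AR22} N.~Anderson and F.~Rinc\'on. Paving tropical ideals. \emph{J. Algebraic Combin.} 56 (2022).

\bibitem[BB19]{BB19} M.~Baker and N.~Bowler. Matroids over partial hyperstructures. \emph{Adv. Math.} 343 (2019), 821--863.

\bibitem[BDP18]{BDP18} G.~P.~Bollen, J.~Draisma and R.~Pendavingh. Algebraic matroids and Frobenius flocks. \emph{Adv. Math.} 323 (2018), 688--719.

\bibitem[BG00]{BG00} C.~J.~B.~Brookes and J.~R.~J.~Groves. Modules over crossed products of a division ring by a free abelian group I. \emph{J. Algebra} 229 (2000), 25--54.

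\bibitem[BPR16]{BPR16} M.~Baker, S.~Payne and J.~Rabinoff. Nonarchimedean geometry, tropicalization, and metrics on curves. \emph{Algebr. Geom.} 3 (2016), 63--105.

\bibitem[CFPU16]{CFPU16} M.-W.~Cheung, L.~Fantini, J.~Park and M.~Ulirsch. Faithful realizability of tropical curves. \emph{Int. Math. Res. Not.} (2016), 4706--4727.

\bibitem[DR21]{DR21} J.~Draisma and F.~Rinc\'on. Tropical ideals do not realise all Bergman fans. \emph{Res. Math. Sci.} 8 (2021), 44.

\bibitem[FGGM]{FGGM} A.~Fink, J.~Giansiracusa, N.~Giansiracusa and J.~Mundinger. Projective hypersurfaces in tropical scheme theory I: the Macaulay ideal. Preprint, 2024.

\bibitem[GG16]{GG16} J.~Giansiracusa and N.~Giansiracusa. Equations of tropical varieties. \emph{Duke Math. J.} 165 (2016), 3379--3433.

\bibitem[JLV24]{JLV24} M.~Jarra, O.~Lorscheid and E.~Vital. Quiver matroids: matroid morphisms, quiver Grassmannians, their Euler characteristics and $\mathbb F_1$-points. arXiv preprint, 2024.

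\bibitem[JT26]{JT26} B.~Jackson and S.~Tanigawa. Symmetric powers of matroids. arXiv:2607.06228, 2026.

\bibitem[Kat12]{Kat12} E.~Katz. Lifting tropical curves in space and linear systems on graphs. \emph{Adv. Math.} 230 (2012), 853--875.

\bibitem[Kri78]{Kri78} I.~M.~Krichever. Algebraic curves and non-linear difference equations. \emph{Russian Math. Surveys} 33 (1978), no.~4, 255--256.

\bibitem[Mik05]{Mik05} G.~Mikhalkin. Enumerative tropical algebraic geometry in $\R^2$. \emph{J. Amer. Math. Soc.} 18 (2005), 313--377.

\bibitem[MR18]{MR18} D.~Maclagan and F.~Rinc\'on. Tropical ideals. \emph{Compos. Math.} 154 (2018), 640--670.

\bibitem[MR22]{MR22} D.~Maclagan and F.~Rinc\'on. Varieties of tropical ideals are balanced. \emph{Adv. Math.} 410 (2022), 108713.

\bibitem[MS15]{MS15} D.~Maclagan and B.~Sturmfels. \emph{Introduction to tropical geometry}. Amer. Math. Soc., 2015.

\bibitem[Mum78]{Mum78} D.~Mumford. An algebro-geometric construction of commuting operators and of solutions to the Toda lattice equation, Korteweg--de Vries equation and related non-linear equations. In \emph{Proc. Int. Symp. on Algebraic Geometry (Kyoto, 1977)}, 115--153. Kinokuniya, 1978.

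\bibitem[Nak26]{Nak26} Y.~Nakajima. The V\'amos matroid has no second symmetric power. arXiv:2609.08793, 2026.

\bibitem[NS06]{NS06} T.~Nishinou and B.~Siebert. Toric degenerations of toric varieties and tropical curves. \emph{Duke Math. J.} 135 (2006), 1--51.

\bibitem[Spe14]{Spe14} D.~Speyer. Parameterizing tropical curves I: curves of genus zero and one. \emph{Algebra Number Theory} 8 (2014), 963--998.

\bibitem[ST08]{ST08} B.~Sturmfels and J.~Tevelev. Elimination theory for tropical varieties. \emph{Math. Res. Lett.} 15 (2008), 543--562.

\bibitem[SW85]{SW85} G.~Segal and G.~Wilson. Loop groups and equations of KdV type. \emph{Publ. Math. IH\'ES} 61 (1985), 5--65.

\end{thebibliography}}

\end{document}
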